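\documentclass[12pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amssymb,mathrsfs}
\usepackage[matrix,arrow]{xy}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OOO}{\mathscr{O}}
\newcommand{\III}{\mathscr{I}}
\newcommand{\NNN}{\mathscr{N}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\epsm}{\varepsilon_{\mathrm{m}}}
\newcommand{\qq}{\sim_{\QQ}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}

\numberwithin{equation}{subsection}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{stheorem}[equation]{Theorem}
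\newtheorem{scorollary}[equation]{Corollary}
\newtheorem{sclaim}[equation]{Claim}
\theoremstyle{definition}
\newtheorem{setup}[subsection]{Set-up}
\newtheorem{example}[subsection]{Example}
\newtheorem{sdefinition}[equation]{Definition}

\renewcommand\labelenumi{\rm (\roman{enumi})}
\renewcommand\theenumi{\rm (\roman{enumi})}

\begin{document}
\title[Rationality and Seshadri constants]{On the rationality of Fano varieties \\ with large Seshadri constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an $n$-dimensional Fano variety is rational if its anticanonical Seshadri constant is greater than $n-1/2$.
\end{abstract}

\maketitle

\section{Introduction}

A normal complex projective variety $X$ is a \textit{Fano variety} if $-K_X$ is an ample $\QQ$-Cartier divisor. The \textit{Seshadri constant} of a nef $\QQ$-Cartier divisor $L$ at a smooth point $x\in X$ is
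\[
\eps(L,x):=\inf_{C\ni x}\ \frac{L\cdot C}{\mult_x C},
\]
where $C$ runs through the irreducible curves containing $x$. Its value at a very general point is denoted by $\eps(L)$. For $n\ge 3$ the number $\eps(-K_X)$ equals $n+1$ for $\PP^n$, $n$ for a smooth $n$-dimensional quadric, and $n-1$ for a smooth $n$-dimensional cubic.

Bauer and Szemberg \cite{BS} characterized $\PP^n$ among smooth Fano varieties in terms of this invariant. Liu and Zhuang extended their result to singular varieties and classified the boundary case. All the varieties in their list are rational:

\begin{theorem}[{\cite[Theorems 2 and 3]{LZ}}]
\label{thm:LZ}
Let $X$ be an $n$-dimensional Fano variety with klt singularities. If $\eps(-K_X)>n$, then $X\simeq\PP^n$. If $\eps(-K_X)=n$, then $X$ is rational.
\end{theorem}

Below $n$ the situation changes: every smaller positive rational number occurs as the anticanonical Seshadri constant of a klt Fano $n$-fold at a smooth point \cite[Theorem 4]{LZ}. Nevertheless, Zhuang proved that varieties with $\eps(-K_X)>n-1$ are rationally connected and birationally bounded, and in the last section of \cite{Zhuang} he asked whether they are rational. The strict inequality is necessary, as the smooth cubic threefold shows \cite{CG}. For smooth Fano varieties the answer is positive by the classification of Bonavero, Campana and Wi\'sniewski \cite{BCW}. For terminal threefolds there are also rationality criteria in terms of the Fano index \cite{Prokhorov}. Without such additional assumptions, as far as we know, rationality has been established only for $\eps(-K_X)\ge n$.

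We answer Zhuang's question in the upper half of the interval $(n-1,n)$, in every dimension and for arbitrary normal singularities. As in \cite{Zhuang}, we use the \textit{moving Seshadri constant} $\epsm$, which is defined for every Weil divisor and agrees with $\eps$ for nef and big $\QQ$-Cartier ones (see~\ref{subsect:Seshadri}).

\begin{theorem}
\label{thm:main}
Let $X$ be a normal projective variety of dimension $n$. If
\[
\epsm(-K_X)>n-\tfrac12,
\]
then $X$ is rational. In particular, $X$ is rational if there is an effective $\QQ$-divisor $\Delta$ such that $-(K_X+\Delta)$ is $\QQ$-Cartier and nef, and $\eps(-K_X-\Delta)>n-\frac12$.
\end{theorem}

The question remains open for $n-1<\epsm(-K_X)\le n-\frac12$. Example~\ref{ex:limit} shows what goes wrong with our argument there.

Theorem~\ref{thm:main} is deduced from the following description of terminal Fano varieties in the new range. All of them are singular. An example is $\PP(1,3,4,5)$, for which $\eps(-K_X)=13/5$ \cite[Example 21]{LZ}.

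\begin{theorem}
\label{thm:structure}
Let $X$ be a Fano variety of dimension $n\ge 3$ with terminal singularities. Assume that $\eps:=\eps(-K_X)$ satisfies $n-\frac12<\eps<n$. Then there is a point $P\in\Sing(X)$ with the following properties.
\begin{enumerate}
\item
\label{thm:structure-a}
A very general point of $X$ is joined to $P$ by exactly one irreducible curve $\ell$ with $-K_X\cdot\ell=\eps$. This curve is smooth and rational, and $\ell\cap\Sing(X)=\{P\}$.
\item
\label{thm:structure-b}
A dense open subset of the normalized blowup of $X$ at $P$ is a $\PP^1$-bundle over a smooth variety $M$, whose very general fibers are the proper transforms of these curves. The exceptional divisor cuts out a section, and the discrepancy of this section equals $\eps-2$.
\item
\label{thm:structure-c}
The variety $M$ is rational.
\end{enumerate}
\end{theorem}

There is also a version for polarized varieties.

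\begin{corollary}
\label{cor:polarized}
Let $L$ be a nef $\QQ$-divisor on a smooth projective variety $V$ of dimension $n$. If $\eps(L)>n-\frac12$ and $K_V+L$ is not big, then $V$ is birational to $\PP^{n-1}\times B$, where $B$ is a curve.
\end{corollary}

As in \cite{BCW} and \cite{LZ}, we blow up a general point and contract the curves that compute the Seshadri constant. In our range this contraction can be small, and the vanishing theorem used in \cite{LZ} does not apply to it. We apply vanishing after the flip instead (Section~\ref{sect:contraction}). The contracted curves pass through terminal singularities, which are not classified for $n\ge4$. The local results of Section~\ref{sect:local} show that a single normalized blowup moves such a curve into the smooth locus, where it can be deformed (Section~\ref{sect:lines}). Rationality is proved in Section~\ref{sect:rationality}.

\section{Preliminaries}

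\subsection{Notation}
We work over $\CC$ and follow the terminology of \cite{KM}. Varieties are not assumed to be $\QQ$-factorial.
\begin{itemize}
\item
$\qq$ and $\equiv$ stand for $\QQ$-linear and numerical equivalence;
\item
$a(G,X,\Delta)$ is the discrepancy of a divisor $G$ over $X$, and $a(G,X):=a(G,X,0)$;
\item
$\dv(\eta)$ is the Weil divisor of a rational function or a rational form $\eta$ of top degree;
\item
$\mm_P$ is the ideal of a closed point $P\in X$. The \emph{normalized blowup} $X'\to X$ at $P$ is the normalization of the blowup of $\mm_P$. Its \emph{exceptional divisor} is the Cartier divisor $\Theta$ defined by $\mm_P\OOO_{X'}=\OOO_{X'}(-\Theta)$. The restriction of $\OOO_{X'}(-\Theta)$ to each component of $\Theta$ is ample and globally generated.
\end{itemize}

\subsection{Seshadri constants}
\label{subsect:Seshadri}
Let $\sigma$ be the blowup of a smooth point $x\in X$ and let $E$ be its exceptional divisor. Then $\eps(L,x)$ is the largest $t$ for which $\sigma^*L-tE$ is nef. The function $\eps(L,x)$ attains its maximum at very general points \cite[\S\,5.1]{Laz}.

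For a Weil $\QQ$-divisor $D$, let $s(D,x)$ be the largest $s$ such that $H^0(X,\OOO_X(\lfloor D\rfloor))$ generates $s$-jets at $x$. Put $\epsm(D,x):=\limsup_k s(kD,x)/k$, and let $\epsm(D)$ be the value at a very general point. We have $\epsm(D)=\eps(D)$ if $D$ is nef and big. The number $\epsm(D)$ does not decrease when we add an effective divisor, push forward by a birational contraction, or restrict a $\QQ$-Cartier divisor to a very general fiber of a fibration \cite[\S\,3]{Zhuang}.

\begin{stheorem}[{\cite[Theorem 3.7]{Zhuang}}]
\label{thm:Zhuang}
Let $X$ be a normal projective variety of dimension $n$ with $\epsm(-K_X)>n-1$. Then $X$ is birational to a Fano variety $X_1$ with terminal singularities such that $\eps(-K_{X_1})\ge\epsm(-K_X)$.
\end{stheorem}

\subsection{Singularities}
Terminal varieties are smooth in codimension $2$, and klt varieties are Cohen--Macaulay \cite[5.18, 5.22]{KM}. Fano varieties with klt singularities are rationally connected \cite{Zhang}. We also need the following facts.

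\begin{stheorem}[{\cite[5.25]{KM}, \cite[Theorem 1-2-5]{KMM}}]
\label{thm:vanishing}
Let $D$ be a $\QQ$-Cartier Weil divisor on a klt variety $Y$.
\begin{enumerate}
\item
\label{thm:vanishing-a}
The sheaf $\OOO_Y(D)$ is Cohen--Macaulay, and so is $\OOO_D$ if $D$ is effective.
\item
\label{thm:vanishing-b}
If $\pi\colon Y\to Z$ is projective and $D-K_Y$ is $\pi$-nef and $\pi$-big, then $R^i\pi_*\OOO_Y(D)=0$ for $i>0$.
\end{enumerate}
\end{stheorem}

\begin{stheorem}[{\cite{Seidenberg}}]
\label{thm:Seidenberg}
Let $Q$ be a point of a variety $V$. The ideal of $\Sing(V)$ in $\OOO_{V,Q}$ is stable under every $\CC$-linear derivation of $\OOO_{V,Q}$.
\end{stheorem}

\section{Smooth curves through a singular point}
\label{sect:local}

The results of this section are local, and $n\ge2$. We compare K\"ahler differentials with sections of the canonical sheaf; see \cite{dFD} for the general theory of such comparisons.

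\begin{lemma}
\label{lemma:discrepancy}
Let $P$ be a singular point of an $n$-dimensional klt variety $Y$. Let $f\colon Y'\to Y$ be the normalized blowup at $P$, with exceptional divisor $\Theta=\sum\theta_j\Theta_j$. Then for every $j$
\[
a(\Theta_j,Y)\le (n-2)\,\theta_j.
\]
\end{lemma}

\begin{proof}
We may assume that $Y$ is affine. Let $h_1,\dots,h_{n-1}$ be general linear combinations of a finite set of generators of $\mm_P$. Write $f^*\dv(h_i)=D_i+\Theta$. The $D_i$ are general members of a base point free linear system. By Bertini's theorem, $\Gamma':=D_1\cap\dots\cap D_{n-1}$ is a smooth, possibly disconnected, curve in the smooth locus of $Y'$. It meets $\Theta_{\mathrm{red}}$ transversally at smooth points. It meets every $\Theta_j$, because $-\Theta|_{\Theta_j}$ is ample.

The scheme $\Gamma:=\{h_1=\dots=h_{n-1}=0\}\subset Y$ is a curve which is smooth outside $P$. It is Cohen--Macaulay, hence reduced, and $\Gamma'\to\Gamma$ is its normalization. The embedding dimension of $\Gamma$ at $P$ is at least $(n+1)-(n-1)=2$. So $\Gamma$ is singular at $P$.

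Fix $Q\in\Gamma'\cap\Theta_j$. Regard sections of the dualizing sheaf $\omega_\Gamma$ as rational forms on $\Gamma'$, and let $p\ge0$ be the largest order of their poles at $Q$. We estimate $p$ in two ways.

Since $Y$ is Cohen--Macaulay, the residue map
\[
\omega_Y\longrightarrow\omega_\Gamma,\qquad \omega\longmapsto \operatorname{Res}\frac{\omega}{h_1\cdots h_{n-1}},
\]
is surjective. A section of $\omega_Y$ has order at least $a(\Theta_j,Y)$ along $\Theta_j$, and each $h_i$ has order $\theta_j$. Computing the residue on $Y'$ near $Q$, we obtain
\begin{equation}
\label{eq:pole}
-p\ge a(\Theta_j,Y)-(n-1)\theta_j.
\end{equation}

Now put $A:=\OOO_{\Gamma,P}$, let $\tilde A$ be its normalization, and consider the ideal
\[
\mathfrak c:=\{a\in\tilde A\mid a\,\omega_A\subset\omega_{\tilde A}\}\subset\tilde A.
\]
Since $\omega_{\tilde A}\subset\omega_A$ and $\operatorname{End}_A(\omega_A)=A$, we have $\mathfrak c\subset A$. Since $A\ne\tilde A$, the ideal $\mathfrak c$ contains no units of $A$. Hence all its elements vanish at $Q$ to order at least $\theta_j$. On the other hand, $\tilde A$ is a semilocal principal ideal ring, so $\mathfrak c$ contains an element of order exactly $p$ at $Q$. Thus $p\ge\theta_j$, and the assertion follows from \eqref{eq:pole}.
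\end{proof}

The variety $Y'$ need not be $\QQ$-Gorenstein, so the next criterion assumes only normality.

\begin{lemma}
\label{lemma:smooth}
Let $V$ be a normal variety of dimension $n$, let $C\not\subset\Sing(V)$ be an irreducible curve, and let $Q$ be a smooth point of $C$. Let $u_1,\dots,u_{n-1},h\in\OOO_{V,Q}$ be such that $u_i|_C=0$, the function $h|_C$ is a local parameter at $Q$, and
\[
\eta:=du_1\wedge\dots\wedge du_{n-1}\wedge dh\ne0.
\]
Assume that there are an integer $r>0$ and a function $\varphi\in\OOO_{V,Q}$ with
\[
\dv(\varphi)\ge r\dv(\eta)\quad\text{near $Q$},\qquad \ord_Q(\varphi|_C)<r/2.
\]
Then $V$ is smooth at $Q$, and $u_1,\dots,u_{n-1},h$ are local coordinates there.
\end{lemma}

\begin{proof}
Define a derivation $\xi$ of the field $\CC(V)$ by
\[
du_1\wedge\dots\wedge du_{n-1}\wedge da=\xi(a)\,\eta.
\]
Since $\varphi|_C\ne0$, the form $\eta$ does not vanish at a general point of $C$. Near such a point $(u_1,\dots,u_{n-1},h)$ is an \'etale map, $C=\{u_1=\dots=u_{n-1}=0\}$, and $\xi=\partial/\partial h$. Therefore $\xi$ preserves the local ring of $V$ at the generic point of $C$, and for $a$ in this ring
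\begin{equation}
\label{eq:derivative}
\xi^k(a)|_C=\frac{d^k(a|_C)}{dh^k},\qquad k\ge0.
\end{equation}

Put $k:=\ord_Q(\varphi|_C)$ and $\psi:=\xi^k(\varphi)$. Let $\Pi\ni Q$ be a prime divisor and let $b:=\ord_\Pi(\eta)\ge0$. If $b=0$, then $\xi$ preserves the local ring of $\Pi$, so $\ord_\Pi(\psi)\ge0$. If $b\ge1$, then $\xi$ lowers the order along $\Pi$ by at most $b+1\le 2b$, so
\[
\ord_\Pi(\psi)\ge rb-2kb>0.
\]
By normality $\psi$ is regular at $Q$, and by \eqref{eq:derivative} we have $\psi(Q)\ne0$. Hence the case $b\ge1$ does not occur. Thus $\dv(\eta)=0$ near $Q$ and, again by normality, $\xi$ is a derivation of $\OOO_{V,Q}$.

The ideal of $\Sing(V)$ in $\OOO_{V,Q}$ contains an element $a$ with $a|_C\ne0$. By Theorem~\ref{thm:Seidenberg} it contains all the $\xi^i(a)$, and by \eqref{eq:derivative} one of them is a unit. So $V$ is smooth at $Q$. Since $\dv(\eta)=0$ near $Q$, we have $\eta(Q)\ne0$.
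\end{proof}

\subsection{}
\label{subsect:invariant}
Let $Y$ be an $n$-dimensional klt variety, let $C\not\subset\Sing(Y)$ be a smooth irreducible curve, and let $P\in C$. Let $g_1,\dots,g_{n-1}\in\OOO_{Y,P}$ be functions which vanish on $C$ and have independent differentials at a general point of $C$. Choose $h\in\OOO_{Y,P}$ that restricts to a local parameter on $C$. Choose also $r>0$ such that $rK_Y$ is Cartier, and a generator $\tau$ of $\OOO_Y(rK_Y)$ at $P$. Then
\[
(dg_1\wedge\dots\wedge dg_{n-1}\wedge dh)^{\otimes r}=\varphi\,\tau,\qquad \varphi\in\OOO_{Y,P},\quad\varphi|_C\ne0.
\]
We put
\[
o_P:=\tfrac1r\ord_P(\varphi|_C).
\]
This is a variant of the local invariants of extremal curves introduced by Mori \cite[\S\,2]{Mori}. If $Y$ is smooth at $P$, then $o_P$ is a non-negative integer, and it is zero exactly when $g_1,\dots,g_{n-1},h$ are local coordinates.

\begin{proposition}
\label{prop:local}
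In the notation of~\ref{subsect:invariant}, assume that $P\in\Sing(Y)$. Let $Y'\to Y$ be the normalized blowup at $P$, with exceptional divisor $\Theta$. Let $C'\simeq C$ be the proper transform of $C$, and let $Q\in C'$ be the point over $P$.
\begin{enumerate}
\item
\label{prop:local-a}
We have $o_P\ge1$.
\item
\label{prop:local-b}
If $o_P<3/2$, then $Y'$ is smooth at $Q$, the functions $g_1/h,\dots,g_{n-1}/h,\,h$ are local coordinates at $Q$, and $h$ is a local equation of $\Theta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Near $Q$ the function $h$ is divisible by a local equation of $\Theta$. The quotient is a unit, because $h|_{C'}$ has a simple zero at $Q$. So $h$ is a local equation of $\Theta$. The functions $u_i:=g_i/h$ are therefore regular at $Q$, and they vanish on $C'$. Put $\eta:=du_1\wedge\dots\wedge du_{n-1}\wedge dh$. Then
\[
dg_1\wedge\dots\wedge dg_{n-1}\wedge dh=h^{n-1}\eta.
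\]
By Lemma~\ref{lemma:discrepancy}, near $Q$ on $Y'$ we have
\[
0\le r\dv(\eta)=\dv(\varphi)+r\sum_j a(\Theta_j,Y)\,\Theta_j-r(n-1)\Theta\le\dv(\varphi)-r\Theta=\dv(\varphi/h^r).
\]
Thus $\varphi/h^r$ is regular at $Q$. Its restriction to $C'$ has order $r(o_P-1)$ at $Q$, which proves~\ref{prop:local-a}. If $o_P<3/2$, then this order is less than $r/2$, and Lemma~\ref{lemma:smooth} gives~\ref{prop:local-b}.
\end{proof}

\section{The contraction and its flip}
\label{sect:contraction}

\begin{setup}
\label{setup}
Let $X$ be a Fano variety of dimension $n\ge3$ with terminal singularities, and assume that
\[
\eps:=\eps(-K_X)=n-1+\delta,\qquad \tfrac12<\delta<1.
\]
A smooth point $x\in X$ is called \emph{good} if $\eps(-K_X,x)=\eps$. Very general points are good. Let $\sigma\colon Y\to X$ be the blowup of a good point $x$, with exceptional divisor $E\simeq\PP^{n-1}$. The divisor
\[
N:=-\sigma^*K_X-\eps E=-(K_Y+\delta E)
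\]
is nef and not ample. Since $0<n-1<\eps$, the divisor $-K_Y=-\sigma^*K_X-(n-1)E$ is ample. So $Y$ is a terminal Fano variety. By the cone and base point free theorems, $\delta$ is rational and $N$ defines a contraction $\pi\colon Y\to Z$ onto a normal variety, which is not an isomorphism.

The divisor $E$ is $\pi$-ample, because $\delta E\equiv-K_Y$ over $Z$. The restriction $\pi|_E$ is finite, because $N|_E$ is ample. Hence the fibers of $\pi$ have dimension at most $1$.
\end{setup}

\begin{lemma}
\label{lemma:birational}
The contraction $\pi$ is birational.
\end{lemma}

\begin{proof}
Otherwise $\dim Z=n-1$, and a general fiber $F\simeq\PP^1$ satisfies $\delta E\cdot F=2$. This forces $E\cdot F=3$ and $\delta=2/3$. Let $B\subset Z$ be the intersection of $n-2$ general very ample divisors. Since $\dim\Sing(Y)\le n-3$, the curve $B$ is disjoint from $\pi(\Sing(Y))$. By Bertini's theorem, $B$, the surface $T:=\pi^{-1}(B)$ and the curve $E|_T$ are smooth and irreducible.

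A $(-1)$-curve in a fiber of $T\to B$ would have intersection number $3/2$ with the Cartier divisor $E$. So $T\to B$ is a $\PP^1$-bundle. The curve $E|_T$ has degree $3$ over $B$, and its self-intersection is negative because $-E|_E$ is ample. But an irreducible curve with negative self-intersection on a $\PP^1$-bundle over a curve is a section \cite[V.2.20, V.2.21]{Hartshorne}, a contradiction.
\end{proof}

By \cite[Theorem 1.2]{BCHM}, the variety $Y$ has a canonical model over $Z$:
\begin{equation*}
\xymatrix@C=19pt{
&Y\ar[dl]_{\sigma}\ar[dr]_{\pi}\ar@{-->}[rr]^{\chi}&&Y^+\ar[dl]^{\pi^+}
\\
X&&Z&
}
\end{equation*}
Here $Y^+$ is normal, $\chi^{-1}$ contracts no divisors, and $K_{Y^+}$ is $\QQ$-Cartier and $\pi^+$-ample. If $\pi$ is small, then $\chi$ is its flip, as in the construction of a Sarkisov link \cite{Corti}. We do not assume that $\pi$ is small.

\begin{proposition}
\label{prop:embedding}
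The restriction $\pi|_E\colon E\to Z$ is a closed embedding.
\end{proposition}

\begin{proof}
The image $E_Z:=\pi(E)$ is a divisor, and $E\to E_Z$ is finite and birational. So it suffices to prove that $E_Z$ is normal. Let $E^+\subset Y^+$ be its proper transform. Since $K_Y+\delta E$ is $\QQ$-linearly trivial over $Z$, the divisor $K_Z+\delta E_Z$ is $\QQ$-Cartier and
\begin{equation}
\label{eq:crepant}
K_Y+\delta E=\pi^*(K_Z+\delta E_Z),\qquad K_{Y^+}+\delta E^+=(\pi^+)^*(K_Z+\delta E_Z).
\end{equation}
In particular, $E^+$ is $\QQ$-Cartier and $-E^+$ is $\pi^+$-ample.

The pair $(Y,\delta E)$ is terminal, because $E$ is a smooth divisor in the smooth locus of $Y$ and $\delta<1$. By \eqref{eq:crepant} we have $a(G,Y^+,\delta E^+)\ge0$ for every divisor $G$ exceptional over $Y^+$. Hence $Y^+$ is canonical, and $a(G,Y^+)>0$ whenever the center of such a $G$ lies in $E^+$.

Let $W\subset E^+$ be a subvariety of codimension $2$ in $Y^+$. By the above, $Y^+$ is terminal, hence smooth, at the generic point of $W$. The divisor obtained by blowing up $W$ gives
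\[
1-\delta\mult_W E^+\ge0.
\]
Since $\delta>1/2$, we obtain $\mult_WE^+=1$. Thus $E^+$ is smooth in codimension $1$. It is Cohen--Macaulay by Theorem~\ref{thm:vanishing}\ref{thm:vanishing-a}, so it is normal.

Over $Z$ we have $-E^+-K_{Y^+}\equiv-(1-\delta)E^+$, and this divisor is $\pi^+$-ample. By Theorem~\ref{thm:vanishing}\ref{thm:vanishing-b}, $R^1\pi^+_*\OOO_{Y^+}(-E^+)=0$. Hence $\OOO_Z\to\pi^+_*\OOO_{E^+}$ is surjective, that is, $\OOO_{E_Z}=\pi^+_*\OOO_{E^+}$. Since $E^+$ is normal, so is $E_Z$.
\end{proof}

The next consequence is obtained as in the proof of \cite[Theorem 2]{LZ}.

\begin{scorollary}
\label{cor:fibers}
The support of a one-dimensional fiber of $\pi$ is an irreducible smooth rational curve $C$. It meets $E$ transversally at one point, and $-K_Y\cdot C=\delta$.
\end{scorollary}

\begin{proof}
Let $z\in Z$ be the image of the fiber. The fiber is connected and $E$ is $\pi$-ample, so every component of the fiber is a curve that meets $E$. By Proposition~\ref{prop:embedding} all the components pass through the same point $e\in E$, and there are functions $g_1,\dots,g_{n-1}\in\mm_z$ which restrict to local coordinates on $E$ at $e$. Near $e$ their common zero locus in $Y$ is a smooth curve transversal to $E$. Hence there is only one component $C$, and $E\cdot C=1$, $-K_Y\cdot C=\delta$.

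Finally, $R^1\pi_*\OOO_Y=0$ by Theorem~\ref{thm:vanishing}\ref{thm:vanishing-b}, and $R^2\pi_*\III_C=0$ because the fibers have dimension at most $1$. So $H^1(C,\OOO_C)=0$ and $C\simeq\PP^1$.
\end{proof}

\begin{sdefinition}
A \emph{line} on $X$ is an irreducible curve $\ell$ with $-K_X\cdot\ell=\eps$.
\end{sdefinition}

\begin{scorollary}
\label{cor:lines}
There is a line through every good point $x$. Every such line is a smooth rational curve, and two distinct lines through $x$ have no other common points.
\end{scorollary}

\begin{proof}
If $C\subset Y$ is the proper transform of a line $\ell\ni x$, then $0\le N\cdot C=\eps(1-\mult_x\ell)$. So $C$ is contracted by $\pi$. Conversely, by Corollary~\ref{cor:fibers} the morphism $\sigma$ maps the support of each one-dimensional fiber of $\pi$ isomorphically onto a line through $x$. Distinct fibers are disjoint.
\end{proof}

\section{The family of lines}
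\label{sect:lines}

We keep the notation of~\ref{setup}.

\begin{proposition}
\label{prop:normal-bundle}
Let $\ell$ be a line through a good point $x$.
\begin{enumerate}
\item
\label{prop:normal-bundle-a}
The line $\ell$ contains exactly one singular point $P$ of $X$.
\item
\label{prop:normal-bundle-b}
Let $X'\to X$ be the normalized blowup at $P$, with exceptional divisor $\Theta$. The proper transform $\ell'$ of $\ell$ lies in the smooth locus of $X'$ and has trivial normal bundle.
\item
\label{prop:normal-bundle-c}
The curve $\ell'$ meets $\Theta$ transversally at one point, at which the scheme $\Theta$ is smooth. The component $\Theta_0$ of $\Theta$ through this point satisfies $a(\Theta_0,X)=\eps-2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $C\subset Y$ be the proper transform of $\ell$, and take $g_1,\dots,g_{n-1}$ as in the proof of Corollary~\ref{cor:fibers}. These functions are regular in a neighborhood of the whole curve $C$. They vanish on $C$ and have independent differentials at $C\cap E$. So the number $o_P$ of~\ref{subsect:invariant} is defined for every $P\in C$.

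The $g_i$ generate the ideal of $C$ at its generic point. Hence multiplication by $dg_1\wedge\dots\wedge dg_{n-1}$ defines a non-zero rational homomorphism of line bundles
\[
\omega_C^{\otimes r}\dashrightarrow\OOO_Y(rK_Y)|_C .
\]
Its order at $P$ equals $r\,o_P$. Comparing degrees, we obtain
\begin{equation}
\label{eq:sum}
\sum_{P\in C}o_P=K_Y\cdot C+2=2-\delta,\qquad 1<2-\delta<\tfrac32.
\end{equation}
At smooth points of $Y$ the number $o_P$ is a non-negative integer, and at singular points $o_P\ge1$ by Proposition~\ref{prop:local}\ref{prop:local-a}. Therefore exactly one term in \eqref{eq:sum} is non-zero. It is not an integer, so the corresponding point $P$ is singular, and it is the only singular point of $Y$ on $C$. This proves~\ref{prop:normal-bundle-a}. It also shows that the $g_i$ generate the ideal of $C$ at all the other points of $C$.

Let $Y'$ be the normalized blowup of $Y$ at $P$. It coincides with the blowup of $X'$ at $x$. Since $o_P<3/2$, Proposition~\ref{prop:local}\ref{prop:local-b} applies. Thus the proper transform $C'$ of $C$ lies in the smooth locus of $Y'$ and meets $\Theta$ transversally at one point $Q$, where $\Theta$ is smooth. The classes of the $g_i$ are global sections of the conormal bundle $\III_{C'}/\III_{C'}^2$. They form a frame outside $Q$, and the classes of the $g_i/h$ form a frame at $Q$. Hence
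\[
\III_{C'}/\III_{C'}^2\simeq\OOO_{\PP^1}(1)^{\oplus(n-1)}.
\]
Blowing up a point of a smooth curve twists its normal bundle by $\OOO(-1)$. So $\NNN_{\ell'/X'}$ is trivial. Finally,
\[
2=-K_{X'}\cdot\ell'=\eps-a(\Theta_0,X).\qedhere
\]
\end{proof}

From now on we fix one such line $\ell$, together with $P$, $X'$ and $\Theta_0$.

\begin{proposition}
\label{prop:bundle}
There are an open subset $U\subset X'$ containing $\ell'$ and a $\PP^1$-bundle $U\to M$ over a smooth variety, whose fibers are proper transforms of lines through $P$. The scheme $\Theta\cap U$ is a section of this bundle and an open subset of $\Theta_0$. In particular, $X$ is birational to $\Theta_0\times\PP^1$.
\end{proposition}

\begin{proof}
Since $\NNN_{\ell'/X'}$ is trivial, the Hilbert scheme of $X'$ is smooth of dimension $n-1$ at $[\ell']$. Let $M$ be a small irreducible neighborhood of $[\ell']$, let $U\to M$ be the universal family, and let $q\colon U\to X'$ be the evaluation map. The map $q$ is \'etale along the fiber over $[\ell']$, and $q^*\Theta$ meets this fiber transversally at one point. After shrinking $M$, the morphism $U\to M$ is a $\PP^1$-bundle, $q$ is \'etale, and $q^*\Theta$ is a section. The image in $X$ of each fiber is then a curve of anticanonical degree $\eps$ through $P$. Distinct fibers give distinct lines.

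A very general point of $X$ is good, so by Corollary~\ref{cor:lines} it lies on at most one line through $P$. Hence $q$ is birational. Being \'etale, it is an open embedding by Zariski's main theorem.
\end{proof}

\section{Rationality}
\label{sect:rationality}

\begin{proposition}
\label{prop:base}
The divisor $\Theta_0$ is a rational variety.
\end{proposition}

\begin{proof}
Take a projective resolution $V\to X'$ which is an isomorphism over $U$ and on which the proper transform $S$ of $\Theta_0$ is smooth. Let $\nu\colon V\to X$ be the induced morphism and let $\Theta_V$ be the pull-back of $\Theta$. The coefficient of $S$ in $\Theta_V$ equals $1$. The divisor $H:=-\Theta_V|_S$ is base point free and big.

\begin{sclaim}
\label{claim:adjoint}
$H^0(S,K_S+jH)=0$ for $1\le j\le n-2$.
\end{sclaim}

\begin{proof}
Replace $X$ by an affine neighborhood of $P$, and $V$ by its preimage. The divisor $-\Theta_V$ is $\nu$-nef, so $H^1(V,K_V-j\Theta_V)=0$ by Theorem~\ref{thm:vanishing}\ref{thm:vanishing-b}. Hence a non-zero section of $K_S+jH$ extends to a section of $K_V+S-j\Theta_V$. This extension is a rational $n$-form $\omega$ with $\dv(\omega)\ge j\Theta_V-S$ and $\ord_S(\omega)=j-1$. Its divisor on $X$ is effective. Therefore
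\[
j-1=\ord_S(\omega)\ge a(S,X)=\eps-2>n-3,
\]
a contradiction.
\end{proof}

The rest is the classical argument for polarized varieties of sectional genus zero (cf.~\cite{Fujita}). By Claim~\ref{claim:adjoint}, Kawamata--Viehweg vanishing and Serre duality, $\chi(S,-jH)=0$ for $1\le j\le n-2$. The variety $S$ is rationally connected, because $S\times\PP^1$ is birational to $X$. So $\chi(S,\OOO_S)=1$.

Let $\Gamma\subset S$ be the intersection of $n-2$ general members of $|H|$. By Bertini's theorem it is a smooth irreducible curve. The Koszul resolution gives
\[
\chi(\Gamma,\OOO_\Gamma)=\sum_{j=0}^{n-2}(-1)^j\binom{n-2}{j}\chi(S,-jH)=1,
\]
so $\Gamma\simeq\PP^1$.

Now take $n-1$ general members of $|H|$. They meet transversally in $H^{n-1}>0$ points. On the blowup $\tilde S$ of these points they define a morphism $\tilde S\to\PP^{n-2}$ whose general fiber is a curve $\Gamma$ as above. Each exceptional divisor of $\tilde S\to S$ is a section of this morphism. Hence $S$ is birational to $\PP^{n-2}\times\PP^1$.
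\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Take $P$ as in Section~\ref{sect:lines}. By Proposition~\ref{prop:bundle}, a very general point of $X$ lies on a line through $P$. The remaining assertions of~\ref{thm:structure-a} follow from Corollary~\ref{cor:lines} and Proposition~\ref{prop:normal-bundle}\ref{prop:normal-bundle-a}. Assertion~\ref{thm:structure-b} follows from Propositions~\ref{prop:bundle} and~\ref{prop:normal-bundle}\ref{prop:normal-bundle-c}. Since $M$ is isomorphic to an open subset of $\Theta_0$, Proposition~\ref{prop:base} gives~\ref{thm:structure-c}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:Zhuang} we may assume that $X$ is a terminal Fano variety with $\eps(-K_X)>n-\frac12$. If $n\le2$, then $X$ is $\PP^1$ or a smooth del Pezzo surface. If $\eps(-K_X)\ge n$, then $X$ is rational by Theorem~\ref{thm:LZ}. In the remaining case it is rational by Theorem~\ref{thm:structure}. The last assertion follows from the inequality $\epsm(-K_X)\ge\epsm(-K_X-\Delta)=\eps(-K_X-\Delta)$.
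\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:polarized}]
We follow the reduction used in \cite{Zhuang}. The divisor $L$ is big because $\eps(L)>0$. Choose a rational number $t<1$ with $t\,\eps(L)>n-\frac12$, and a klt boundary $\Delta\qq tL$. The divisor $K_V+\Delta$ is not pseudo-effective, since $K_V+L$ is not big. By \cite[Corollary 1.3.3]{BCHM}, a $(K_V+\Delta)$-minimal model program ends with a Mori fiber space $V_1\to B$.

Let $F$ be a very general fiber and let $\Delta_1$ be the image of $\Delta$. Then $F$ is a klt Fano variety and $-K_F\equiv\lambda\Delta_1|_F$ with $\lambda>1$. By~\ref{subsect:Seshadri}, $\eps(-K_F)>n-\frac12$. If $B$ is a point, then $V$ is rational by Theorem~\ref{thm:main}. Otherwise $\eps(-K_F)>\dim F$, so $F$ is a projective space by Theorem~\ref{thm:LZ}. Then $\dim F+1=\eps(-K_F)>n-\frac12$. Thus $F\simeq\PP^{n-1}$ and $B$ is a curve, and the assertion follows from Tsen's theorem.
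\end{proof}

We conclude by showing that Proposition~\ref{prop:embedding} does not extend to the whole interval in Zhuang's question.

\begin{example}
\label{ex:limit}
Let $X=\PP(3,4,5,7)$, with coordinates $x_3,x_4,x_5,x_7$. This is a terminal Fano threefold with $-K_X\sim19A$ and $A^3=1/420$, where $A$ is the class of $\OOO_X(1)$. Let $x=(1,1,1,1)$, a point of the open torus orbit, and put
\[
f_7=x_7-x_3x_4,\qquad f_8=x_4^2-x_3x_5,\qquad f_{15}=x_3^5+x_3x_4^3+x_5^3-3x_3^2x_4x_5.
\]
The curve $\{f_7=f_8=0\}$ is irreducible, smooth at $x$, and has $A$-degree $2/15>1/8$. Any other irreducible curve $C\ni x$ meets $\{f_7=0\}$ or $\{f_8=0\}$ properly, so $8A\cdot C\ge\mult_xC$. The cycle $\{f_7=f_{15}=0\}$ has degree $1/4$ and is singular at $x$. Hence $\eps(A,x)=1/8$ and $\eps(-K_X)=19/8$.

Degrees of curves on the surface $\{f_7=0\}\simeq\PP(3,4,5)$ lie in $\frac1{60}\ZZ$, so none of them equals $1/8$. Therefore $\{f_7=f_{15}=0\}$ is an irreducible curve with a double point at $x$. Its proper transform is contracted by $\pi$ and has intersection number $2$ with $E$. So $\pi|_E$ is not an embedding, although $X$ is of course rational.
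\end{example}

\begin{thebibliography}{BCHM10}

\bibitem[BS09]{BS}
Th.~Bauer and T.~Szemberg.
\newblock Seshadri constants and the generation of jets.
\newblock {\em J. Pure Appl. Algebra}, 213:2134--2140, 2009.

\bibitem[BCHM10]{BCHM}
C.~Birkar, P.~Cascini, C.~D. Hacon, and J.~McKernan.
\newblock Existence of minimal models for varieties of log general type.
\newblock {\em J. Amer. Math. Soc.}, 23:405--468, 2010.

\bibitem[BCW02]{BCW}
L.~Bonavero, F.~Campana, and J.~A. Wi\'sniewski.
\newblock Vari\'et\'es complexes dont l'\'eclat\'ee en un point est de Fano.
\newblock {\em C. R. Math. Acad. Sci. Paris}, 334:463--468, 2002.

\bibitem[CG72]{CG}
C.~H. Clemens and P.~A. Griffiths.
\newblock The intermediate Jacobian of the cubic threefold.
\newblock {\em Ann. of Math. (2)}, 95:281--356, 1972.

\bibitem[Cor95]{Corti}
A.~Corti.
\newblock Factoring birational maps of threefolds after Sarkisov.
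\newblock {\em J. Algebraic Geom.}, 4:223--254, 1995.

\bibitem[dFD14]{dFD}
T.~de~Fernex and R.~Docampo.
\newblock Jacobian discrepancies and rational singularities.
\newblock {\em J. Eur. Math. Soc.}, 16:165--199, 2014.

\bibitem[Fuj90]{Fujita}
T.~Fujita.
\newblock {\em Classification theories of polarized varieties}.
\newblock Cambridge University Press, 1990.

\bibitem[Har77]{Hartshorne}
R.~Hartshorne.
\newblock {\em Algebraic geometry}.
\newblock Springer, 1977.

\bibitem[KMM87]{KMM}
Y.~Kawamata, K.~Matsuda, and K.~Matsuki.
\newblock Introduction to the minimal model problem.
\newblock In {\em Algebraic geometry, Sendai, 1985}, volume~10 of {\em Adv. Stud. Pure Math.}, pages 283--360. North-Holland, 1987.

\bibitem[KM98]{KM}
J.~Koll\'ar and S.~Mori.
\newblock {\em Birational geometry of algebraic varieties}.
\newblock Cambridge University Press, 1998.

\bibitem[Laz04]{Laz}
R.~Lazarsfeld.
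\newblock {\em Positivity in algebraic geometry. I}.
\newblock Springer, 2004.

\bibitem[LZ18]{LZ}
Y.~Liu and Z.~Zhuang.
\newblock Characterization of projective spaces by Seshadri constants.
\newblock {\em Math. Z.}, 289:25--38, 2018. arXiv:1607.05743.

\bibitem[Mor88]{Mori}
S.~Mori.
\newblock Flip theorem and the existence of minimal models for $3$-folds.
\newblock {\em J. Amer. Math. Soc.}, 1:117--253, 1988.

\bibitem[Pro22]{Prokhorov}
Yu.~Prokhorov.
\newblock Rationality of $\QQ$-Fano threefolds of large Fano index.
\newblock In {\em Recent developments in algebraic geometry}, volume 478 of {\em London Math. Soc. Lecture Note Ser.} Cambridge University Press, 2022.

\bibitem[Sei67]{Seidenberg}
A.~Seidenberg.
\newblock Differential ideals in rings of finitely generated type.
\newblock {\em Amer. J. Math.}, 89:22--42, 1967.

\bibitem[Zha06]{Zhang}
Q.~Zhang.
\newblock Rational connectedness of log $\QQ$-Fano varieties.
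\newblock {\em J. Reine Angew. Math.}, 590:131--142, 2006.

\bibitem[Zhu18]{Zhuang}
Z.~Zhuang.
\newblock Fano varieties with large Seshadri constants.
\newblock {\em Adv. Math.}, 340:883--913, 2018. arXiv:1707.02017.

\end{thebibliography}

\end{document}
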